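\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{smith}{Smith's Theorem}

\begin{document}

\title{Rotation Angles of Topological Symmetries of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A periodic homeomorphism of $\R^3$ need not be conjugate to a linear map: its fixed point set can be a wildly embedded line (cf.\ \cite{Bing}). Kwasik and Sun showed that such actions nevertheless produce no new finite groups. All actions below are effective.

\begin{theorem}[Kwasik--Sun \cite{KS}]\label{main}
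Every finite group $G$ of orientation preserving homeomorphisms of $\R^3$ is isomorphic to a subgroup of $SO(3)$.
\end{theorem}

The proof in \cite{KS} excludes seven families of subgroups and then examines group extensions one at a time. It quotes theorems of Dotzel--Hamrick, Feit--Thompson and Suzuki. Theorem \ref{main} can also be deduced from Pardon's smoothing theorem \cite{Pardon} and the linearization of smooth actions (cf.\ \cite{KSch}), both of which depend on Thurston's work.

The simplest earlier proof that we know, and the closest to ours, is Zimmermann's \cite[Corollary 1]{Zim}. Besides Smith theory it has two ingredients. First, as in \cite{KS}, the subgroup fixing a line pointwise has cohomological period two, and is cyclic by the theory of groups with periodic cohomology. Second, a theorem of Miller \cite{Miller} says that a finite group embeds in $SO(3)$ if its maximal cyclic subgroups intersect trivially and have index at most two in their normalizers. (In place of Miller's theorem one could apply the classical count of poles to the ends of the fixed lines. One must then solve a Diophantine equation and identify the group for each solution; cf.\ \cite[Theorem C]{Flavell}.)

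We give a proof which needs neither ingredient. Instead of determining which group $G$ is, we write down its representation. Each $g\in G$ turns through an angle $\theta(g)$ about its fixed line, even when that line is wild, and we show that
\[
\chi(g)=1+2\cos\theta(g)
\]
is the character of an embedding $G\to SO(3)$. The proof uses Smith's theorem for a homeomorphism of prime order, Poincar\'e duality, and the first properties of characters. It uses no cohomology of groups, no Sylow subgroups and no list of the finite subgroups of $SO(3)$. The groups $A_4$, $S_4$ and $A_5$ never appear in it.

\section{Proofs}

In this section $G$ is a finite group of orientation preserving homeomorphisms of $\R^3$.

\subsection{Outline of Proof}

The fixed point sets of the elements of prime order are lines, which we call axes. There are three steps.

\medskip
\noindent\textbf{A.} The stabilizer of an axis embeds in $O(2)$. To see this we average a map from the complement of the axis to the circle.

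\smallskip
\noindent\textbf{B.} Induction from these stabilizers shows that $\chi=1+2\cos\theta$ is the character of a formal difference $A-B$ of real representations.

\smallskip
\noindent\textbf{C.} This difference equals its own exterior square. If $B$ were nonzero, its invariant inner product would force the mean of $\chi$ to be at least $1$. But the mean is less than $1$ as soon as there are two axes.

\medskip
Step B is the device of Frobenius, Brauer and Suzuki: one induces virtual characters of degree zero from the normalizers of trivial intersection subgroups (cf.\ \cite[Chapter 7]{Isaacs}). Step C is a computation of Frobenius--Schur type (cf.\ \cite[Chapter 4]{Isaacs}). Lemma \ref{axes} and Lemma \ref{duality}(a) are standard observations which are also used in \cite{Zim}, and the first also in \cite{KS}.

\subsection{Preliminaries}

We quote one result on transformation groups.

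\begin{smith}[\cite{Smith}]
The fixed point set of an orientation preserving homeomorphism of $S^3$ of prime order is empty or homeomorphic to $S^1$.
\end{smith}

Let $h\in G$ have prime order. Its extension to $S^3=\R^3\cup\{\infty\}$ fixes $\infty$. Hence its fixed point set $\Fix(h)$ in $\R^3$ is a closed subset homeomorphic to $\R$. These finitely many sets are the \emph{axes}, and $G$ permutes them. For an axis $L$ put
\[
N_L=\{g\in G: gL=L\},\qquad K_L=\{g\in G: L\subset\Fix(g)\}.
\]
Note that $K_L\neq 1$. Let $\sigma:N_L\to\{\pm1\}$ record whether an element preserves or reverses the orientation of $L$.

\begin{lemma}\label{axes}
We have $K_L=\ker\sigma$. If $1\neq g\in K_L$, then $\Fix(g)=L$.
\end{lemma}

\begin{proof}
The first claim holds because an increasing homeomorphism of $\R$ of finite order is the identity. For the second, let $h$ be a power of $g$ of prime order. Then $L\subset\Fix(g)\subset\Fix(h)\cong\R$. A subset of $\R$ homeomorphic to $\R$ is an open interval. Since $L$ is also closed, $L=\Fix(h)$.
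\end{proof}

\subsection{The Stabilizer of an Axis}

Fix an axis $L$ and put $X=\R^3-L$. We use Alexander--Spanier cohomology with integer coefficients, which agrees with singular cohomology on manifolds. The subscript $c$ denotes compact supports. The exact sequence used below holds for every closed subset of a locally compact Hausdorff space and is natural for proper maps (cf.\ \cite[Chapters II, III]{Bredon}), so $L$ is allowed to be wild.

\begin{lemma}\label{duality}
The space $X$ is connected and $H^1(X)\cong\Z$. A generator $\alpha$ has the following properties.
\begin{itemize}
\item[(a)] $g^*\alpha=\sigma(g)\alpha$ for all $g\in N_L$.
\item[(b)] If $H$ is a subgroup of $K_L$ and $\alpha$ is pulled back from $X/H$, then $H=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The exact sequence
\[
\cdots\longrightarrow H^i_c(X)\longrightarrow H^i_c(\R^3)\longrightarrow H^i_c(L)\overset{\delta}{\longrightarrow}H^{i+1}_c(X)\longrightarrow\cdots
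\]
shows that $H^3_c(X)\cong\Z$, and that $H^2_c(X)\cong\Z$ is generated by $\beta=\delta\ell$, where $\ell$ generates $H^1_c(L)$. By Poincar\'e duality, $X$ is connected and $H_1(X)\cong\Z$ is generated by the dual of $\beta$. A generator $\alpha$ of $H^1(X)=\Hom(H_1(X),\Z)$ takes the value $\pm1$ on this dual. That is,
\[
\omega=\alpha\smile\beta\quad\text{generates}\quad H^3_c(X).
\]

(a) We have $g^*\omega=\omega$ because $g$ preserves orientation, and $g^*\beta=\sigma(g)\beta$ by naturality of $\delta$. Hence $g^*\alpha=\sigma(g)\alpha$.

(b) The orbit map $\R^3\to\R^3/H$ is proper and takes $L$ homeomorphically onto the complement of $X/H$. By naturality of $\delta$, the class $\beta$ is pulled back from $H^2_c(X/H)$. If $\alpha$ is pulled back too, then $H^3_c(X/H)\to H^3_c(X)$ has $\omega$ in its image. But $H$ acts freely on $X$ by Lemma \ref{axes}, so $X\to X/H$ is an $|H|$-sheeted covering of connected oriented $3$-manifolds. On $H^3_c\cong\Z$ it induces multiplication by $|H|$. Thus $|H|=1$.
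\end{proof}

\begin{proposition}\label{local}
There is an injective homomorphism $\tau_L:N_L\to O(2)$ with $\det\tau_L=\sigma$.
\end{proposition}

\begin{proof}
Identify $H^1(X)$ with the group of homotopy classes of maps $X\to S^1\subset\mathbb{C}$, and let $f$ represent $\alpha$. Put $n=|N_L|$ and
\[
F=\prod_{s\in N_L}(f\circ s)^{\sigma(s)}.
\]
Then $F\circ g=F^{\sigma(g)}$ for $g\in N_L$. By Lemma \ref{duality}(a), $F$ represents $n\alpha$, so $F=f^ne^{i\varphi}$ for a continuous $\varphi:X\to\R$. The map $u=fe^{i\varphi/n}$ represents $\alpha$ and satisfies $u^n=F$. The ratio $(u\circ g)/u^{\sigma(g)}$ therefore takes its values among the $n$-th roots of unity, and it is a constant $c_g$ because $X$ is connected. In other words,
\[
u\circ g=\tau_L(g)\circ u,\qquad\text{where } \tau_L(g)\in O(2)\text{ is the isometry } z\mapsto c_gz^{\sigma(g)}\text{ of } S^1 .
\]
The isometries $\tau_L(gs)$ and $\tau_L(g)\tau_L(s)$ have the same determinant and agree on $u(X)$, so they are equal. Thus $\tau_L$ is a homomorphism. Its kernel $H$ lies in $\ker\sigma=K_L$, and $u$ factors through $X/H$. By Lemma \ref{duality}(b), $H=1$.
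\end{proof}

So $\tau_L$ sends the elements of $K_L$ to rotations and those of $N_L-K_L$ to reflections.

\begin{corollary}\label{partition}
Each $g\neq1$ in $G$ lies in $K_L$ for exactly one axis $L$.
\end{corollary}

\begin{proof}
Let $h$ be a power of $g$ of prime order, and let $L=\Fix(h)$. Then $g\in N_L$. If $g\notin K_L$, then $\tau_L(g)$ is a reflection, so $g$ has order two and $g=h\in K_L$, a contradiction. Uniqueness follows from Lemma \ref{axes}.
\end{proof}

\subsection{A Criterion for Characters}

All representations are real and finite dimensional. We write $\chi_V$ for the character of $V$, and call a difference $\chi_A-\chi_B$ a \emph{virtual character}. The mean of a function $\psi$ on $G$ is denoted by $\langle\psi\rangle$. Recall that $\chi_V$ determines $V$, that $\langle\chi_V\rangle=\dim V^G$, and that $\langle\chi_A\chi_B\rangle=\dim\Hom_G(A,B)$. Recall also that $S^2V$ and $\Lambda^2V$ have the characters $\frac12(\chi_V(g)^2\pm\chi_V(g^2))$ (cf.\ \cite[Chapters 2, 12]{Serre}).

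\begin{lemma}\label{criterion}
Let $\chi$ be a virtual character such that $\langle\chi\rangle<1$ and
\begin{equation}\label{square}
\chi(g)=\tfrac12\bigl(\chi(g)^2-\chi(g^2)\bigr)\qquad\text{for all } g\in G.
\end{equation}
Then $\chi$ is the character of a representation.
\end{lemma}

\begin{proof}
Write $\chi=\chi_A-\chi_B$, where $A$ and $B$ have no irreducible summand in common. Substituting this in the right side of \eqref{square} gives $\chi=\chi_{\Lambda^2A}+\chi_{S^2B}-\chi_A\chi_B$. Since $\Hom_G(A,B)=0$, taking means yields
\[
1>\langle\chi\rangle=\dim(\Lambda^2A)^G+\dim(S^2B)^G .
\]
If $B\neq0$, an invariant inner product on $B^*$ is a nonzero element of $(S^2B)^G$. Hence $B=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $a$ be the number of axes. If $a=0$, then $G=1$. If $a=1$, then $G=K_L$ by Corollary \ref{partition}, and $\tau_L$ embeds $G$ in $SO(2)$. Assume now that $a\geq2$.

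Choose $\tau_L$ for one axis $L$ in each $G$-orbit. Write each other axis of the orbit as $sL$ for a chosen $s\in G$, and put $\tau_{sL}(g)=\tau_L(s^{-1}gs)$. For every axis $L$, the function
\[
e_L=1+\det\tau_L-\tr\tau_L
\]
is a virtual character of $N_L$. It vanishes at $1$. It also vanishes on $N_L-K_L$, since a reflection has determinant $-1$ and trace $0$. Define
\[
\chi(g)=3-\sum_{L:\ gL=L}e_L(g).
\]
By the formula for induced characters (cf.\ \cite[\S3.3]{Serre}), the orbit of $L$ contributes $\Ind_{N_L}^Ge_L$ to the sum. Thus $\chi$ is a virtual character of $G$. If $g\in K_L$, then by Corollary \ref{partition} no axis other than $L$ contributes to the sum. Therefore
\begin{equation}\label{value}
\chi(g)=1+\tr\tau_L(g)=1+2\cos\theta\qquad(g\in K_L),
\end{equation}
where $\theta$ is the angle of the rotation $\tau_L(g)$.

We check the hypotheses of Lemma \ref{criterion}. The groups $K_L$ cover $G$, so \eqref{square} is the identity
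\[
(1+2\cos\theta)^2-(1+2\cos2\theta)=2(1+2\cos\theta).
\]
The elements of a nontrivial finite subgroup of $SO(2)$ add up to the zero matrix. By \eqref{value}, the sum of $\chi-1$ over $K_L$ is therefore $0$, and its sum over $K_L-\{1\}$ is $-2$. These $a$ sets partition $G-\{1\}$, so
\[
\sum_{g\in G}(\chi(g)-1)=2-2a<0 .
\]
Thus $\langle\chi\rangle<1$.

By Lemma \ref{criterion}, $\chi$ is the character of a representation $\rho$ of dimension $\chi(1)=3$, which we may take to be orthogonal. By \eqref{value}, the restriction of $\rho$ to $K_L$ is isomorphic to $1\oplus\tau_L$. Hence $\rho(g)$ is a nontrivial rotation for every $g\neq1$, and $\rho$ embeds $G$ in $SO(3)$. \qed

\section{Remarks}

The proof of Theorem \ref{main} is complete. We add two consequences of the construction. The second is the theorem of Sun's sequel \cite{Sun} to \cite{KS}.

\medskip
\noindent\textbf{Remark 3.1.} \emph{The number $\chi(g)$ given by \eqref{value} does not depend on any choices. Moreover $\chi(sgs^{-1})=\chi(g)$ for every homeomorphism $s$ of $\R^3$ normalizing $G$.}

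\medskip
\noindent\textbf{Remark 3.2.} \emph{Every finite group $\Gamma$ of homeomorphisms of $\R^3$ is isomorphic to a subgroup of $O(3)$.}

\begin{proof}[Proof of 3.1]
Let $g\neq1$ and $X=\R^3-\Fix(g)$. By construction $\chi(g)=1+c+\bar c$, where $u\circ g=cu$ for some map $u:X\to S^1$ representing a generator of $H^1(X)$. Let $(u',c')$ be another such pair. After replacing it by its complex conjugate if necessary, we have $u'=ue^{i\varphi}$ with $\varphi:X\to\R$ continuous. Then $e^{i(\varphi\circ g-\varphi)}=c'/c$, so $\varphi\circ g-\varphi$ is constant. Summing over an orbit of $g$ shows that the constant is $0$. Hence $c'=c$. For the second claim, use the pair $(u\circ s^{-1},c)$ for $sgs^{-1}$.
\end{proof}

\begin{proof}[Proof of 3.2]
Let $w:\Gamma\to\{\pm1\}$ be the orientation character and $G$ its kernel. We may assume $G\neq1$.

\underline{Case 1}: $\Gamma$ preserves an axis $L$ of $G$. Define $\varepsilon:\Gamma\to\{\pm1\}$ by $g^*\alpha=\varepsilon(g)\alpha$, so that $\varepsilon=\sigma$ on $G$. The construction of Proposition \ref{local}, with $(\Gamma,\varepsilon)$ in place of $(N_L,\sigma)$, gives a homomorphism $\tau:\Gamma\to O(2)$. As before, $G\cap\ker\tau=1$ by Lemma \ref{duality}(b). So $\tau\oplus w$ embeds $\Gamma$ in $O(3)$.

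\underline{Case 2}: $\Gamma$ preserves no axis. Then there are at least two axes, and Section 2.5 gives $\rho:G\to SO(3)$ with character $\chi$. Suppose $\rho$ is reducible. Then $\rho(G)$ preserves a line through the origin, so $G$ is cyclic or dihedral. Either $G$ has a characteristic subgroup of prime order, or $G\cong\Z_2\times\Z_2$ and $G$ contains a central involution of the $2$-group $\Gamma$. In both cases $\Gamma$ normalizes a subgroup of $G$ of prime order and preserves its axis, a contradiction.

Thus $\rho$ is irreducible. Every real $3\times3$ matrix has a real eigenvalue, so only scalars commute with $\rho(G)$. By Remark 3.1, for each $s\in\Gamma$ there is $T_s\in GL_3(\R)$ with $T_s\rho(g)T_s^{-1}=\rho(sgs^{-1})$ for all $g\in G$. It is unique up to a scalar, and exactly one choice has $\det T_s=w(s)$. By uniqueness, $s\mapsto T_s$ is a homomorphism extending $\rho$. Its kernel lies in $G$ and is therefore trivial. Finally, a finite subgroup of $GL_3(\R)$ is conjugate into $O(3)$.
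\end{proof}

\end{document}
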